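\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\def\CC{{\mathbb C}}
\def\om{\omega}
\def\al{\alpha}
\def\ep{\varepsilon}
\def\cH{{\mathcal H}}
\def\cB{{\mathcal B}}
\def\cK{{\mathcal K}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{defi}[prop]{Definition}

\begin{document}

\title{The Calabi Problem on Complete K\"ahler Manifolds\\ of Arbitrary Volume Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the complex Monge-Amp\`ere equation $\al^n=e^F\om^n$ on every complete K\"ahler manifold of bounded curvature and infinite volume, for every square integrable $F$ that is bounded with all its derivatives. No volume growth condition, Sobolev inequality or compatibility condition is needed. On a noncollapsed manifold the solution is complete, and it is unique in the reduced $L^2$ cohomology class of $\om$. We also obtain bounded potentials under a Dini condition at infinity, which extends the existence theorems of Tian-Yau and Hein to arbitrary large scale geometry.
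\end{abstract}

\section{Introduction and the Main Theorem}

In this paper we remove the assumptions on large scale geometry from the existence theory for the Calabi problem on complete K\"ahler manifolds. Yau solved the compact problem in \cite{Y1} and proposed the noncompact one in \cite{Y2}. The general theory of the latter is due to Tian and Yau \cite{TY} and to Hein \cite{He}.

Throughout, $(X,\om)$ is a connected, complete, noncompact K\"ahler manifold of dimension $n\geq2$ with {\it bounded curvature}. By this we mean that the curvature tensor and each of its covariant derivatives are bounded. We write $C_b^\infty$ for the functions or forms that are bounded in the same sense. Given $F\in C_b^\infty$, the problem is to find a K\"ahler form $\al$, cohomologous to $\om$, with
\begin{equation}\label{MA}
\al^n=e^F\om^n.
\end{equation}
Its Ricci form is then $\Ric(\om)-dd^cF$. We put $dd^c=\sqrt{-1}\partial\bar\partial$, $\om_u=\om+dd^cu$, $\Delta u=\tr_\om dd^cu$ and $|\nabla u|^2=\tr_\om(du\wedge d^cu)$. Functions are integrated against $\om^n$ unless another measure is shown.

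The standard general result is the following refinement of the theorem of \cite{TY}, which we quote from \cite[Proposition 4.1]{He} for smooth data. Here $r$ is the distance from a fixed point $o$.

\begin{theo}\label{hein}
Suppose that $\Ric(\om)\geq-Cr^{-2}\om$, that large annuli around $o$ are connected, and that for some $m>0$ and all large $r(x)$
$$\Vol B(o,r(x))\leq Cr(x)^m,\qquad \Vol B\big(x,(1-C^{-1})r(x)\big)\geq C^{-1}r(x)^m.$$
Let $|F|\leq Cr^{-\mu}$ with $\mu>2$. If $m\leq2$, assume also that $\int_X(e^F-1)=0$. Then \eqref{MA} has a solution $\om_u$ with $u\in C_b^\infty$.
\end{theo}

The geometric hypotheses produce a weighted Sobolev inequality, from which Moser iteration gives a bound for $u$. The other general theorems known to us likewise assume a Sobolev inequality or a volume growth condition (see \cite{CT}, \cite{Yin}), or else a model at infinity (see \cite{J}, \cite{CH}). This leaves open whether the problem can be solved without knowing anything about $X$ at large scales. We show that it can, for two natural classes of data.

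The first class is $L^2$. Let $\cH$ be the set of $u\in C_b^\infty\cap W^{2,2}$ for which $\om_u$ is uniformly equivalent to $\om$. Let $\cB$ be the $L^2$ closure of the differentials of compactly supported smooth real $1$-forms. The reduced $L^2$ K\"ahler class of $\om$ is
$$\cK(\om)=\{\al \text{ K\"ahler and uniformly equivalent to }\om:\ \al-\om\in\cB\cap C_b^\infty\}.$$
If a positive $(1,1)$-form $\beta$ has eigenvalues $\lambda_1,\dots,\lambda_n$ with respect to another one $\sigma$, we measure their deviation by
$$\Phi(\sigma,\beta)=\sum_{i=1}^n(\lambda_i-1-\log\lambda_i)\geq0.$$
For $\nu>0$ put $X_\nu=\{x:\Vol B(x,1)\geq\nu\}$. We call $X$ {\it noncollapsed} if $X=X_\nu$ for some $\nu$. Our main result is the following.

\begin{theo}\label{main}
Suppose that $X$ has infinite volume, and let $F\in C_b^\infty\cap L^2$. There is a smooth K\"ahler form $\al$ with the following properties.

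(1) (Existence) It solves \eqref{MA} and lies in the de Rham class of $\om$. It is uniformly equivalent to $\om$ on each $X_\nu$.

(2) (Stability and uniqueness) For every $\sigma=\om_\phi$ with $\phi\in\cH$,
\begin{equation}\label{stab}
\int_X\Phi(\sigma,\al)\,\sigma^n\leq\int_X(e^H-1-H)\,\sigma^n,\qquad H=\log\frac{\al^n}{\sigma^n}.
\end{equation}
No other solution of \eqref{MA} has this property.

(3) (The noncollapsed case) If $X$ is noncollapsed, then $\al$ is the unique solution in $\cK(\om)$. Thus $\al\mapsto\log(\al^n/\om^n)$ is a bijection from $\cK(\om)$ onto $C_b^\infty\cap L^2$.
\end{theo}

Part (3) is the counterpart of Yau's theorem for open manifolds. It applies, for instance, to every infinite covering of a compact K\"ahler manifold. The solution need not have a bounded potential. Indeed, the arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
\Delta u\geq\log(\om_u^n/\om^n),
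\end{equation}
so on a parabolic manifold no bounded potential exists if $F\geq0$ and $F\not\equiv0$. The uniform estimate is therefore false in this setting, and the main work is to replace it.

The second class of data does give bounded potentials.

\begin{defi}\label{dini}
A function $F$ satisfies the {\it Dini condition at infinity} if for every $\delta>0$ there are a compact set $K$ and $h\in C^2(X\setminus K)$ with
$$0\leq h\leq\delta,\qquad \Delta h\leq-|F|\qquad\text{on }X\setminus K.$$
\end{defi}

On $\CC^n$ this holds if $|F|\leq\psi(r)$ with $\psi$ decreasing and $\int^\infty r\psi(r)\,dr<\infty$. If $F\geq0$ near infinity, the condition is necessary for the existence of a potential $u$ tending to zero, since by \eqref{amgm} one can take $h=\delta/2-u$.

\begin{theo}\label{bounded}
Let $F\in C_b^\infty$ satisfy the Dini condition at infinity. If $X$ is nonparabolic, then \eqref{MA} has a solution $\om_u$, uniformly equivalent to $\om$, with $u\in C_b^\infty$. If $X$ is parabolic, then $F\in L^1$, and such a solution exists if and only if $\int_X(e^F-1)=0$.
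\end{theo}

\begin{coro}\label{cor}
Let $X$ be noncollapsed.

(1) If $F=F_1+F_2$ with $F_1,F_2\in C_b^\infty$, where $F_1$ satisfies the Dini condition and $F_2\in L^2$, then \eqref{MA} has a complete solution in the de Rham class of $\om$.

(2) Suppose that $\om$ is Ricci-flat. If $\om'$ is a K\"ahler form uniformly equivalent to $\om$ with $\om'-\om\in C_b^\infty\cap L^2$, then $\cK(\om')$ contains exactly one Ricci-flat form.
\end{coro}

\begin{rema}
The hypotheses of Theorem \ref{hein} imply the Dini condition. To see this, apply that theorem to a function comparable to $r^{-\mu'}$ near infinity, with $2<\mu'<\mu$. By \eqref{amgm} one gets a bounded $w$ with $\Delta w\geq cr^{-\mu'}$ there, and $h=CR^{\mu'-\mu}(\sup w-w)$ works on $\{r>R\}$. For $m<4$, Theorem \ref{main} also allows the slower rates $m/2<\mu\leq2$.
\end{rema}

\begin{rema}
Example \ref{exLp} shows that Theorem \ref{main}(3) becomes false if $L^2$ is replaced by $L^p$ with $2<p<\infty$. Example \ref{exDini} shows that Theorem \ref{bounded} becomes false if $h$ is only required to be bounded. When $X$ is collapsed, we do not prove that the solution in Theorem \ref{main} is complete.
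\end{rema}

Several ingredients have known sources. The use of a barrier in the second order estimate for unbounded potentials goes back to Tsuji; see \cite{DL} for quasi-projective manifolds. Our auxiliary equation is of the type used by Berman \cite{Be} to approximate envelopes. Comparing a solution with a convex combination that involves an auxiliary solution, by means of the mixed Monge-Amp\`ere inequality, is a technique of the stability theory in \cite{Ko} and \cite{DZ}. The new step is Proposition \ref{aux}, which provides a barrier whose local singularities are as weak as we please.

\section{The Perturbed Monge-Amp\`ere Equation}

We use four standard consequences of bounded curvature. They apply to any K\"ahler form in $C_b^\infty$ that is uniformly equivalent to $\om$.

\begin{enumerate}
\item There are {\it quasi-coordinates} \cite{TY}, \cite{WY}. These are local biholomorphisms $\pi_x$ from a fixed ball of $\CC^n$ to $X$, with $\pi_x(0)=x$, such that $\pi_x^*\om$ is uniformly equivalent to the Euclidean form and bounded in every $C^k$, independently of $x$. If $x\in X_\nu$, then $\pi_x$ is injective on a ball whose radius depends only on $\nu$, by the injectivity radius bound of \cite{CGT}.
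\item Smoothing the distance from $o$ gives a proper function with differential in $C_b^\infty$. From now on $r\geq0$ denotes this function. Cutting off with it, we see that Stokes' theorem holds for Lipschitz forms that are integrable together with their differentials. Also $dd^cu\in\cB$ for $u\in\cH$.
\item (Omori \cite{Om}) If $w\in C^2(X)$ is bounded above, there are points $x_j$ with $w(x_j)\to\sup w$ and $dd^cw(x_j)\leq\om/j$.
\item (Cheng and Yau \cite[Theorem 4.4]{CY}, see also \cite{WY}) For $H\in C_b^\infty$ and $\lambda>0$ there is $u\in C_b^\infty$, with $\om_u$ uniformly equivalent to $\om$, such that
\begin{equation}\label{CYeq}
\om_u^n=e^{\lambda u+H}\om^n,\qquad \lambda|u|\leq\sup|H|.
\end{equation}
\end{enumerate}

We fix an exhaustion of $X$ by relatively compact smooth domains $U_j$. The following identity is the source of stability. A related estimate on compact manifolds is in \cite{GSS}.

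\begin{lemm}\label{ident}
Let $\sigma,\beta$ be K\"ahler forms uniformly equivalent to $\om$, with $\beta-\sigma\in\cB$ and $\beta^n=e^H\sigma^n$. Then
\begin{equation}\label{entropy}
\int_X\Phi(\sigma,\beta)\,\sigma^n=\int_X(e^H-1-H)\,\sigma^n<\infty.
\end{equation}
\end{lemm}

\begin{proof}
Put $\eta=\beta-\sigma$. Both integrands are $O(|\eta|^2)$, and
$$(e^H-1-H-\Phi(\sigma,\beta))\sigma^n=\beta^n-\sigma^n-n\eta\wedge\sigma^{n-1}=\eta\wedge\sum_{k\geq2}\binom nk\eta^{k-1}\wedge\sigma^{n-k}.$$
The last sum is a closed $L^2$ form, so it pairs to zero with $\cB$.
\end{proof}

Since $\lambda-1-\log\lambda\geq(\sqrt\lambda-1)^2$, we also have the pointwise bound
\begin{equation}\label{phi}
|\beta-\om|\leq C_n\big(\Phi(\om,\beta)^{1/2}+\Phi(\om,\beta)\big).
\end{equation}

\begin{lemm}\label{inH}
If $H\in C_b^\infty\cap L^2$, the solution of \eqref{CYeq} belongs to $\cH$, and
\begin{equation}\label{energy}
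\frac1n\|\nabla u\|_2^2+\int_Xe^Hu(e^{\lambda u}-1)\leq-\int_Xu(e^H-1).
\end{equation}
\end{lemm}

\begin{proof}
Put $T=\sum_{k=0}^{n-1}\om_u^k\wedge\om^{n-1-k}$ and $Lw=dd^cw\wedge T/\om^n$. This operator is symmetric and uniformly elliptic, with coefficients in $C_b^\infty$. The equation reads
$$Lu-au=e^H-1,\qquad a=e^H(e^{\lambda u}-1)/u,$$
where $a\in C_b^\infty$ has a positive lower bound.

Solve $Lw_j-aw_j=e^H-1$ on $U_j$ with zero boundary values. The $w_j$ are uniformly bounded by the maximum principle. Multiplying by $w_j$ and integrating shows that they are bounded in $W^{1,2}$. A subsequence converges to a solution $w\in C_b^\infty\cap W^{1,2}$ on $X$. Omori's principle applied to $\pm(w-u)$ gives $w=u$.

Thus $u\in W^{1,2}$ and $Lu\in L^2$. Commuting derivatives gives
$$L|\nabla u|^2\geq c|\nabla^2u|^2-C|\nabla u|^2+2\langle\nabla u,\nabla Lu\rangle.$$
Multiply by the square of a cutoff function with bounded gradient, and integrate by parts in the first and last terms. This gives $\nabla^2u\in L^2$. Finally, $\int uLu=-\int du\wedge d^cu\wedge T\leq-\frac1n\|\nabla u\|_2^2$, which is \eqref{energy}.
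\end{proof}

For $F\in C_b^\infty$ and $0<\ep\leq1$, let $u_\ep$ solve \eqref{CYeq} with $\lambda=\ep$ and $H=F$. We write
$$\al_\ep=\om_{u_\ep},\qquad F_\ep=F+\ep u_\ep,\qquad\text{so that}\qquad \al_\ep^n=e^{F_\ep}\om^n,\quad |F_\ep|\leq2\sup|F|.$$

\begin{lemm}\label{C2}
There are constants $A,C$, independent of $\ep$, such that every $g\in C_b^\infty$ with $dd^cg\leq\al_\ep-\om/2$ satisfies
$$\tr_\om\al_\ep\leq Ce^{A(g-\inf g)}.$$
\end{lemm}

\begin{proof}
Write $\al=\al_\ep$. The Aubin-Yau inequality is
$$\Delta_\al\log\tr_\om\al\geq-\frac{\tr_\om\Ric(\al)}{\tr_\om\al}-C\tr_\al\om.$$
We have $\Ric(\al)=\Ric(\om)-dd^cF-\ep(\al-\om)\leq C\om$ and $1/\tr_\om\al\leq\tr_\al\om$. So the right hand side is at least $-B\tr_\al\om$, with $B$ independent of $\ep$. For $A=2B+2$ we get
$$\Delta_\al(\log\tr_\om\al-Ag)\geq\tr_\al\om-An.$$
Along an Omori sequence for this function, $\tr_\al\om\leq2An$ eventually. At these points $\tr_\om\al\leq e^{F_\ep}(\tr_\al\om)^{n-1}\leq C$. Hence $\sup(\log\tr_\om\al-Ag)\leq C-A\inf g$.
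\end{proof}

From here to the end of the proof of Theorem \ref{main}, $X$ has infinite volume and $F\in C_b^\infty\cap L^2$. The assumption on the volume is used only through the next lemma.

\begin{lemm}\label{vanish}
Let $f_j\to f$ in $L^2$, let $t_j>0$ and $e_j$ tend to zero, and suppose that $w_j\in W^{1,2}$ satisfy
$$t_j^{-1}\|\nabla w_j\|_2^2+\|w_j\|_2^2\leq\int_Xw_jf_j+e_j.$$
Then $w_j\to0$ in $L^2$.
\end{lemm}

\begin{proof}
The $w_j$ are bounded in $L^2$, and $\nabla w_j\to0$ in $L^2$. Every weak limit is thus a square integrable constant, hence zero. So the right hand side tends to zero.
\end{proof}

\begin{coro}\label{cauchy}
As $\ep\to0$, $F_\ep\to F$ in $L^2$. Moreover
\begin{equation}\label{bounds}
\sup_\ep\int_X\Phi(\om,\al_\ep)<\infty,\qquad \lim_{\ep,\ep'\to0}\int_X\Phi(\al_\ep,\al_{\ep'})=0.
\end{equation}
\end{coro}

\begin{proof}
The function $w=\ep u_\ep$ is bounded independently of $\ep$. So \eqref{energy} gives
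$$\frac1{n\ep}\|\nabla w\|_2^2+c\|w\|_2^2\leq-\int_Xw(e^F-1).$$
Hence $w$ is bounded in $L^2$, and it tends to zero by Lemma \ref{vanish}. Now \eqref{bounds} follows from \eqref{entropy}.
\end{proof}

\section{Replacing the Uniform Estimate}

Lemma \ref{C2} with $g=u_\ep$ is of no use, because the oscillation of $u_\ep$ may tend to infinity. We construct another $g$, for which $e^{A(g-\inf g)}$ is locally bounded in $L^p$ with $p$ large.

\subsection{An Auxiliary Equation}

Let $0<\tau\leq1$. Lemma \ref{inH}, with $\lambda=\tau/2$ and $H=-\tau u_\ep$, gives $v\in\cH$ such that $\beta=\om_v$ satisfies
$$\beta^n=e^{-\tau g}\om^n,\qquad g=u_\ep-\frac v2.$$
Put
$$b=e^{-\tau g}-1,\qquad \gamma=\frac{\om+\beta}2.$$
Then $dd^cg=\al_\ep-\gamma$, so $g$ is admissible in Lemma \ref{C2}. All these objects depend on $\ep$ and $\tau$. The constants in the next statement do not.

\begin{prop}\label{aux}
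(1) We have $-1<b\leq C_0$.

(2) We have $\|b\|_2\to0$ as $(\ep,\tau)\to(0,0)$.

(3) There is a function $D\geq0$ with $\tr_\om\gamma\leq C+D$ and $\int_XD\leq C\|b\|_2^2$.
\end{prop}

\begin{proof}
(1) Along an Omori sequence for $-g$ we have $\al_\ep\geq\gamma-\om/j\geq\beta/2$ for $j\geq2$. Hence $\sup(1+b)\leq2^n\sup e^{F_\ep}$.

(2) Write $b=b_+-b_-$ with $b_\pm\geq0$. Both parts are Lipschitz and lie in $W^{1,2}$, and $g\in W^{2,2}$. This justifies the integrations by parts below. Note that $db=-\tau(1+b)\,dg$.

We treat $b_+$ by comparing $\al_\ep$ with $\gamma$. Put $S=\sum_{k=0}^{n-1}\al_\ep^k\wedge\gamma^{n-1-k}\geq(\om/2)^{n-1}$. By (1),
$$\int_Xb_+(\al_\ep^n-\gamma^n)=\int_Xb_+\,dd^cg\wedge S=\int_X\frac{db_+\wedge d^cb_+\wedge S}{\tau(1+b)}\geq\frac c\tau\|\nabla b_+\|_2^2.$$
The concavity of $\log\det$ gives $\gamma^n\geq\sqrt{1+b}\,\om^n$. On $\{b>0\}$ this is at least $(1+cb)\om^n$, again by (1). Therefore
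$$\frac c\tau\|\nabla b_+\|_2^2+c\|b_+\|_2^2\leq\int_Xb_+(e^{F_\ep}-1).$$
By Corollary \ref{cauchy} and Lemma \ref{vanish}, $\|b_+\|_2\to0$.

For $b_-$ concavity has the wrong sign, and we use the Laplacian instead. Since $1+b\leq1$ where $b<0$, and $\Delta u_\ep\geq F_\ep$ by \eqref{amgm},
\begin{equation}\label{minus}
\frac1\tau\|\nabla b_-\|_2^2\leq-\int_Xb_-\Delta g\leq-\int_Xb_-F_\ep+\frac12\int_Xb_-\Delta v.
\end{equation}
Now $\Delta v=\log(1+b)+\Phi(\om,\beta)$ and $0\leq b_-<1$. By \eqref{entropy},
\begin{align*}
\int_Xb_-\Delta v&\leq\int_Xb_-\log(1+b)+\int_X\Phi(\om,\beta)\\
&=\int_X\big(b_-\log(1+b)+b-\log(1+b)\big).
\end{align*}
Where $b\geq0$, the last integrand is at most $b^2/2$. Where $b=-s<0$, it equals $-s-(1-s)\log(1-s)$, which is at most $-s^2/2$. Inserting this in \eqref{minus}, we obtain
$$\frac1\tau\|\nabla b_-\|_2^2+\frac14\|b_-\|_2^2\leq-\int_Xb_-F_\ep+\frac14\|b_+\|_2^2.$$
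Lemma \ref{vanish} now gives $\|b_-\|_2\to0$.

(3) Take $D=\tr_\om\beta-n(1+b)^{1/n}\geq0$. The bound for $\tr_\om\gamma$ follows from (1). The identity \eqref{entropy} for $\om$ and $\beta$ says that $\Delta v-b$ is integrable with integral zero. Hence
$$\int_XD=\int_X\big(b+n-n(1+b)^{1/n}\big)\leq C\int_Xb^2.\qedhere$$
\end{proof}

\subsection{Local Integrability}

We write $B_s$ for the ball of radius $s$ about the origin of $\CC^n$. In the next lemma, traces and integrals are Euclidean.

\begin{lemm}\label{local}
For every $q>0$ there is $\kappa=\kappa(n,q)>0$ with the following property. Let $g\geq0$ be smooth on $\overline{B_4}$, with $dd^cg=\al-\gamma$ for smooth closed positive forms $\al$ and $\gamma$. Suppose that
$$\int_{B_4}\tr\gamma\leq\kappa,\qquad\int_{B_4}\tr\al\leq M,\qquad |\{g\leq M\}\cap B_1|\geq\tfrac12|B_1|.$$
Then $\int_{B_1}e^{qg}\leq C(n,q,M)$.
\end{lemm}

\begin{proof}
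On $B_4$, $g$ is the sum of its Poisson integral, which is nonnegative, and a Green potential of $L^1$ norm at most $C(M+\kappa)$. By the third assumption the Poisson integral is at most $C$ at some point of $B_1$. Harnack's inequality then gives $\|g\|_{L^1(B_3)}\leq C$.

Next, $\gamma=dd^cV$ on $B_3$ with $\|V\|_{L^1(B_3)}\leq C_n\kappa$. Indeed, let $V_0$ be the Newtonian potential of ${\bf1}_{B_4}\tr\gamma$, so that $\|V_0\|_{L^1(B_4)}\leq C_n\kappa$. The form $\gamma-dd^cV_0$ is closed and trace-free, so its coefficients are harmonic. By the mean value property, they and their derivatives are $O(\kappa)$ on $B_{7/2}$. The $dd^c$-Poincar\'e lemma gives this form a potential of size $O(\kappa)$ on $B_3$, which we add to $V_0$.

The function $g+V$ is plurisubharmonic and bounded in $L^1(B_3)$. Hence $g\leq C-V$ on $B_1$. By \cite[Theorem 4.4.5]{Ho}, there is $c_n>0$ such that $\int_{B_1}e^{-c_nW}\leq C_n$ for all plurisubharmonic $W$ with $\|W\|_{L^1(B_3)}\leq1$. For $\kappa$ small this applies to $W=qV/c_n$.
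\end{proof}

\begin{prop}\label{Lp}
Let $\nu>0$ and $1\leq p<\infty$. There are $\rho,\ep_0,C>0$ such that
$$\int_{B_\rho}(\tr_\om\al_\ep)^p\circ\pi_x\leq C\qquad\text{for all }x\in X_\nu,\ \ep\leq\ep_0.$$
\end{prop}

\begin{proof}
Let $\kappa=\kappa(n,pA)$, with $A$ from Lemma \ref{C2}. Take $\rho$ so small that $\pi_x$ is injective on $\overline{B_{4\rho}}$ for $x\in X_\nu$. Pull everything back to $B_4$ by $z\mapsto\pi_x(\rho z)$. By Proposition \ref{aux}(3), the mass of $\gamma$ on $B_4$ is at most
$$C\big(\rho^2+\rho^{2-2n}\|b\|_2^2\big).$$
The set $\{b<-1/2\}\cap B_1$ has measure at most $C\rho^{-2n}\|b\|_2^2$.

First fix $\rho$ with $C\rho^2\leq\kappa/2$. Then use Proposition \ref{aux}(2) to fix $\tau$ and $\ep_0$ so that, for $\ep\leq\ep_0$, the mass is at most $\kappa$ and the measure is at most $|B_1|/2$.

On $\{b\geq-1/2\}$ we have $g-\inf g\leq\tau^{-1}\log(2+2C_0)$. The mass of $\al_\ep$ on $B_4$ is bounded by \eqref{phi} and \eqref{bounds}. So Lemma \ref{local} applies to $g-\inf g$, with $M$ independent of $x$ and $\ep$. We conclude by Lemma \ref{C2}.
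\end{proof}

\section{Passage to the Limit and Sharpness of the Exponent}

We need the regularity theorem of B\l ocki and Dinew \cite{BD}. Let $U\in W^{2,p}$, with $p>n(n-1)$, be plurisubharmonic on a ball, and suppose that $\det(U_{i\bar j})=\psi$ is smooth and positive. Then $U$ is smooth. On smaller balls, $\Delta U$ is bounded in terms of $n$, $p$, the radii, $\inf\psi$, $\|\psi\|_{C^{1,1}}$ and $\|\Delta U\|_{L^p}$.

\begin{proof}[Proof of Theorem \ref{main}]
(1) Take $p=n^2$. Every point of $X$ lies in some $X_\nu$. So Proposition \ref{Lp} bounds $\al_\ep$ in $L^p$ near each point, for small $\ep$. By \eqref{bounds}, the eigenvalues of $\al_{\ep'}$ with respect to $\al_\ep$ tend to $1$ in measure. Hence $\al_\ep$ converges in $L^n_{loc}$ to a closed positive form $\al$ with $\al^n=e^F\om^n$.

The limit satisfies the bounds of Proposition \ref{Lp}, so its local potentials lie in $W^{2,p}$. By the theorem just quoted, $\al$ is smooth and $\al\leq C_\nu\om$ on $X_\nu$. The equation then gives a lower bound as well. The form $\al-\om$ pairs to zero with every compactly supported closed form, since each $dd^cu_\ep$ does. So it is exact, by Poincar\'e duality.

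(2) Apply \eqref{entropy} to $\sigma$ and $\al_\ep$. The right hand sides converge, because $F_\ep$ is uniformly bounded and tends to $F$ in $L^2$. Fatou's lemma gives \eqref{stab}. If another solution $\al'$ satisfies \eqref{stab}, take $\sigma=\al_\ep$. Then $\int\Phi(\al_\ep,\al')\to0$, so $\al'=\al$.

(3) Now $\al$ is uniformly equivalent to $\om$ on all of $X$. The complex Evans-Krylov estimate \cite{W} and Schauder theory give $\al\in C_b^\infty$. Taking $\sigma=\om$ in \eqref{stab} gives $\al-\om\in L^2$.

By Kodaira's decomposition, this closed form lies in $\cB$ if it is orthogonal to every harmonic $L^2$ form $\xi$. Since $X$ is noncollapsed, local elliptic estimates show that $\xi\to0$ at infinity. We have $\int_X\langle\al_\ep-\om,\xi\rangle=0$. For compact $K$, \eqref{phi} and \eqref{bounds} give
$$\int_{X\setminus K}|\al_\ep-\om|\,|\xi|\leq C\Big(\|\xi\|_{L^2(X\setminus K)}+\sup_{X\setminus K}|\xi|\Big),$$
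with $C$ independent of $\ep$ and $K$. So we may let $\ep\to0$, and we get $\al\in\cK(\om)$.

Two solutions in $\cK(\om)$ coincide, by \eqref{entropy} with $H=0$. Finally, every $\al\in\cK(\om)$ has $\log(\al^n/\om^n)\in C_b^\infty\cap L^2$, which gives the bijection.
\end{proof}

The exponent $2$ in part (3) cannot be raised, even on a manifold that is a cone at infinity.

\begin{exam}\label{exLp}
Let $2<p<\infty$. Put $s=p/(p-1)$ and $a=s^2/(2-s)$, so that $s(a+s)=2a$ and $a-s=2a/p$. On $\CC^2$ let $t=\log|z|^2$. Take a $U(2)$-invariant K\"ahler form with
$$\om=dd^ce^{at}=a^2e^{at}dt\wedge d^ct+ae^{at}dd^ct\qquad\text{for }t\geq0.$$
It has bounded curvature and is noncollapsed. Its volume element in the radial direction is a multiple of $e^{2at}dt$. The function $Y=(|z_1|^2-|z_2|^2)/|z|^2$ satisfies $dd^cY=-2Y\,dd^ct$. Choose a smooth $F$ with
$$F=t^{-1}e^{-2at/p}\,Y\qquad\text{for }t\geq1.$$
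Then $F\in C_b^\infty\cap L^p$. We claim that no solution of \eqref{MA} has $\al-\om\in L^p$.

Suppose there is one, and write $\al=\om_u$. Then $\Delta u=F+R$ with $|R|\leq C(F^2+|dd^cu|^2)$, so $R\in L^{p/2}$. Let $U(t)Y$ and $\hat R(t)Y$ be the orthogonal projections of $u$ and $R$ onto $Y$ on each sphere. This projection is a weighted average over $U(2)$. So it commutes with $dd^c$ and $\Delta$, and it is bounded on $L^q$ for $q\geq1$. Therefore
$$dd^c(UY)=U''Y\,dt\wedge d^ct+(U'-2U)Y\,dd^ct+U'(dt\wedge d^cY+dY\wedge d^ct)$$
lies in $L^p$. The three terms are pointwise orthogonal, and the last two show that $e^{-st}(|U|+|U'|)\in L^p([1,\infty),dt)$.

Taking the trace gives, for $t\geq1$,
$$U''+aU'-2aU=a^2\big(t^{-1}e^{st}+e^{at}\hat R\big).$$
So $W=e^{-st}(U'+(a+s)U)$ satisfies $W'=a^2(t^{-1}+e^{2at/p}\hat R)$. The second term is integrable, because $e^{4at/p}\hat R\in L^{p/2}(dt)$. Hence $W\to\infty$, which contradicts $W\in L^p(dt)$.
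\end{exam}

\section{Bounded Potentials in the Case of a Dini Condition}

This section proves Theorem \ref{bounded}. It is independent of Sections 3 and 4, and the volume may be finite. We solve the equation near infinity and then correct a compactly supported error. This division is familiar when there is a model at infinity (see for example \cite{CH}), but here neither step uses one.

Recall from \cite{Gr} that $X$ is parabolic if and only if there are $\chi_j\in C_c^\infty$ with $0\leq\chi_j\leq1$, $\chi_j=1$ on $U_j$ and $\|\nabla\chi_j\|_2\to0$. Otherwise, for each relatively compact domain $U$,
\begin{equation}\label{nonpar}
\|w\|_{L^2(U)}\leq C_U\|\nabla w\|_2\qquad\text{for all }w\in W^{1,2}.
\end{equation}
Parabolicity is unchanged if $\om$ is replaced by a uniformly equivalent form.

\begin{lemm}\label{compact}
Let $F\in C_c^\infty$. If $X$ is parabolic, assume that $\int_X(e^F-1)=0$. Then \eqref{MA} has a solution $\om_u$, uniformly equivalent to $\om$, with $u\in C_b^\infty$.
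\end{lemm}

\begin{proof}
It suffices to bound $u=u_\ep$ independently of $\ep$. Lemma \ref{C2} with $g=u$, the estimate of \cite{W} and Schauder theory then bound all derivatives, and we can let $\ep\to0$.

Let $K=\supp F$, and let $U\supset K$ be a connected, relatively compact smooth domain. In the parabolic case let $a$ be the mean of $u$ on $U$. In the other case let $a=0$. By \eqref{energy}, together with the Poincar\'e inequality on $U$ or \eqref{nonpar},
$$\|u-a\|_{L^2(U)}^2\leq C\|\nabla u\|_2^2\leq-Cn\int_X(u-a)(e^F-1).$$
So $\|u-a\|_{L^2(U)}\leq C$. Since $\Delta u\geq-n$, it follows that $u\leq a+C$ on $K$.

Suppose that $\sup u>0$. Along an Omori sequence we have $\ep u+F\leq o(1)$, so the sequence eventually lies in $K$. Hence $\sup u\leq a+C$.

Suppose that $\inf u<0$. In the same way the infimum is attained at a point of $K$, and we use B\l ocki's argument \cite{Bl} in the form of \cite[Section 3]{Sz}. Take coordinates on a unit ball in $U$ centred at that point. Put $w=u+\eta|z|^2$, where $\eta>0$ is fixed and $\eta\,dd^c|z|^2\leq\om$. Let $P$ be the set where $w$ has a supporting affine function of slope less than $\eta/2$. On $P$ we have $D^2w\geq0$ and $dd^cw\leq\om_u$. The Alexandrov-Bakelman-Pucci inequality gives
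$$c\eta^{2n}\leq\int_P\det D^2w\leq C\int_P(\det w_{i\bar j})^2\leq C|P|.$$
Also $u\leq\inf u+\eta/2$ on $P$. With the $L^2$ bound this gives $\inf u\geq a-C$.

In the nonparabolic case $a=0$, and we are done. In the parabolic case $\nabla u\in L^2$ implies $\int\chi_j(\om_u^n-\om^n)\to0$. Thus $\int\chi_je^F(e^{\ep u}-1)\to0$, so $u$ either vanishes identically or takes both signs. In the latter case $a-C\leq\inf u<0<\sup u\leq a+C$, and $|u|\leq2C$.
\end{proof}

\begin{lemm}\label{tail}
If $F\in C_b^\infty$ satisfies the Dini condition, there is $v\in C_b^\infty$ such that $\om_v\geq\om/2$ on $X$ and $\om_v^n=e^F\om^n$ outside a compact set.
\end{lemm}

\begin{proof}
Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $R$ put
$$\theta=\chi(r-R),\qquad f=(1-\theta)(e^F-1).$$
The constants below are independent of $R$. Let $G_j$ be the inverse of $\theta-\Delta$ on $U_j$ with zero boundary values. For locally H\"older $\phi$ define
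$$N(\phi)=\sup_j\sup_{U_j}G_j|\phi|,\qquad\|\phi\|=\|\phi\|_{C^{2,1/2}}+N(\phi),$$
where H\"older norms are taken in quasi-coordinates. The functions with $\|\phi\|<\infty$ form a Banach space. The maximum principle gives $N(\theta)\leq1$. It also gives, for bounded $w\in C^2$ and $a,a'\geq0$,
\begin{equation}\label{rule}
\Delta w\geq a-a'\quad\Longrightarrow\quad N(a)\leq2\sup|w|+N(a'),
\end{equation}
since $G_ja\leq\sup w-w+G_ja'$.

{\it Step 1: a quadratic estimate.} For $\|\phi\|<\infty$ put $v=v_\phi=-\lim G_j\phi$. The limit exists because $G_j\phi_\pm$ are increasing and bounded. We have $|v|\leq N(\phi)$ and $\Delta v=\phi+\theta v$. Hence
$$\|v\|_{C^{4,1/2}}\leq C\|\phi\|,\qquad N(\Delta v)\leq2\|\phi\|.$$
Applying \eqref{rule} to $w=v^2$ and to $w=(\Delta v)^2$ gives
$$N(|\nabla v|^2)+N(|\nabla\Delta v|^2)\leq C\|\phi\|^2.$$
Bochner's formula gives $\Delta|\nabla v|^2\geq c|\nabla^2v|^2-C(|\nabla v|^2+|\nabla\Delta v|^2)$. A third application of \eqref{rule} then yields
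\begin{equation}\label{hess}
N(|\nabla^2v|^2)\leq C\|\phi\|^2.
\end{equation}

Let $Q(\phi)=\om_v^n/\om^n-1-\Delta v$. This is a polynomial in $dd^cv$ with no constant or linear term. The Cauchy-Schwarz inequality gives $N(aa')^2\leq N(a^2)N(a'^2)$. Together with \eqref{hess} and the linearity of $\phi\mapsto v_\phi$, this shows that for $\|\phi\|,\|\phi'\|\leq1$
\begin{equation}\label{contr}
\|Q(\phi)-Q(\phi')\|\leq C(\|\phi\|+\|\phi'\|)\|\phi-\phi'\|.
\end{equation}

{\it Step 2: $\|f\|\to0$ as $R\to\infty$.} Let $\delta,K,h$ be as in Definition \ref{dini}. Suppose that $|F(x)|=\eta>0$ at a point far from $K$. In quasi-coordinates at $x$ we have $\Delta h\leq-\eta/2$ on $B_{c\eta}$. Comparison with a paraboloid gives $\delta\geq h(x)\geq c'\eta^3$. So $F\to0$ at infinity, and by interpolation so do its derivatives. Thus $\|f\|_{C^{2,1/2}}\to0$.

Now let $K\subset\{r<R\}$ and let $j$ be large. Put $w=G_j|f|$ and $M=\max w$. Fix $\kappa>0$ with $\Delta e^{\kappa r}\leq e^{\kappa r}$. On $\{r\leq R+1\}$ we have $\Delta w=w$, so $w\leq Me^{\kappa(r-R-1)}$ there. In particular $w\leq e^{-\kappa}M$ on $\{r\leq R\}$. On $U_j\cap\{r>R\}$ the function $w-Ch$ is subharmonic, because $|f|\leq C|F|$. Hence $M\leq e^{-\kappa}M+C\delta$. This gives $N(f)\leq C'\delta$.

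{\it Step 3: the fixed point.} For large $R$, \eqref{contr} shows that $\phi\mapsto f-Q(\phi)$ is a contraction of the ball $\|\phi\|\leq2\|f\|$. For its fixed point, $v=v_\phi$ satisfies $\om_v\geq\om/2$ and
$$\om_v^n=(1+f+\theta v)\om^n.$$
The right hand side equals $e^F\om^n$ on $\{r\geq R+2\}$. Schauder theory gives $v\in C_b^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Take $v$ from Lemma \ref{tail}. If $X$ is nonparabolic, apply Lemma \ref{compact} to the metric $\om_v$ and the compactly supported function $\log(e^F\om^n/\om_v^n)$.

Suppose that $X$ is parabolic. Take $h$ and $K$ for $\delta=1$. For $\zeta\in C_c^\infty(X\setminus K)$, integration by parts gives
$$\frac12\int_X\zeta^2|F|\leq\int_X\zeta^2\,\frac{-\Delta h}{1+h}\leq\int_X|\nabla\zeta|^2.$$
Choose for $\zeta$ the product of $\chi_j$ with a fixed function that vanishes near $K$ and equals $1$ near infinity. It follows that $F\in L^1$.

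We claim that if $w\in C_b^\infty$, $\om_w>0$, and $\om_w^n-\om^n$ is integrable, then its integral vanishes. Write $\om_w^n-\om^n=dd^cw\wedge T$ as in Lemma \ref{inH}, with $\om^{n-1}\leq T\leq C\om^{n-1}$. Multiplying by $\chi_j^2w$ and integrating by parts shows that $\nabla w\in L^2$. Then
$$\int_X\chi_j\,dd^cw\wedge T=-\int_Xd\chi_j\wedge d^cw\wedge T\longrightarrow0,$$
which proves the claim.

The claim shows that $\int(e^F-1)=0$ is necessary. Conversely, under this condition the claim for $w=v$ gives $\int(e^F\om^n-\om_v^n)=0$. So Lemma \ref{compact} applies to $\om_v$ as before.
\end{proof}

The smallness of $h$ in Definition \ref{dini} cannot be dropped. A bounded solution of the Poisson equation does not give a bounded solution of the Monge-Amp\`ere equation.

\begin{exam}\label{exDini}
Let $X$ be the product of two upper half planes, with imaginary parts $y_1,y_2$. Let $\om=\om_1+\om_2$, where $\om_i=-dd^c\log y_i$. The function $s=\log y_1-2\log y_2$ satisfies
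$$dd^cs=-\om_1+2\om_2,\qquad\Delta s=1,\qquad|\nabla s|^2=5.$$
Let $F=M\psi(s)$, where $M>0$ and $\psi\geq0$ is smooth, compactly supported, and equal to $1$ on $[-1,1]$. The equation $\Delta h(s)=-F$ reads $5h''+h'=-M\psi$. Its solution vanishing for $s\ll0$ is bounded.

Suppose that \eqref{MA} has a solution $\om_u$ with $u$ smooth and bounded. Let $k$ be a smooth function with $k(s)=2|s|$ for $|s|\geq1$. By Omori's principle for $u-k(s)$, at some point
$$0<\om_u\leq\tfrac32\om+dd^ck(s).$$
Where $|s|\geq1$, the form on the right is $\frac32\om\pm(-2\om_1+4\om_2)$, which is not positive. So the point has $|s|<1$. There the inequality gives $e^M\leq C$, with $C$ depending only on $k$. Thus no bounded potential exists for large $M$.
\end{exam}

\section{Remarks}

We first deduce the corollary stated in the introduction.

\begin{proof}[Proof of Corollary \ref{cor}]
A noncollapsed $X$ has infinite volume.

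(1) If $X$ is parabolic, then $F_1\in L^1\cap L^\infty\subset L^2$, and Theorem \ref{main} applies to $F$. Otherwise, solve the equation for $F_1$ by Theorem \ref{bounded}. The resulting metric is noncollapsed, has bounded curvature, and defines the same $L^2$ space. Apply Theorem \ref{main} to it and to $F_2$.

(2) By Theorem \ref{main}(3), exactly one $\al\in\cK(\om')$ satisfies $\al^n=\om^n$, and it is Ricci-flat. Conversely, let $\al\in\cK(\om')$ be Ricci-flat. Then $\log(\al^n/\om^n)$ is pluriharmonic and lies in $C_b^\infty\cap L^2$. It therefore tends to zero at infinity, and it vanishes by the maximum principle.
\end{proof}

We end with three questions that our arguments do not answer.

\begin{enumerate}
\item Is the solution in Theorem \ref{main} complete when $X$ is collapsed? The constants in Proposition \ref{Lp} degenerate as $\nu\to0$.
\item Lemma \ref{C2} uses only a lower bound for the bisectional curvature, together with bounds for $F$ and $\Delta F$. Does Theorem \ref{main}(1) hold under these assumptions alone?
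\item Example \ref{exLp} excludes only solutions with $\al-\om\in L^p$. On a noncollapsed $X$, does every $F\in C_b^\infty\cap L^p$ with $2<p<\infty$ admit a solution uniformly equivalent to $\om$?
\end{enumerate}

\bigskip
\noindent Key words: complete K\"ahler metric, Calabi conjecture, $L^2$ cohomology.\\
2020 Mathematics Subject Classification: Primary 32W20, 53C55; secondary 32Q25.

\end{document}
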